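\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eee}{{\rm e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fluctuations for Ising models on Erd\H{o}s-R\'enyi graphs]
{A short proof of the limit theorems for the partition function of Ising models
on Erd\H{o}s-R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kabluchko, L\"owe, and Schubert found the high temperature fluctuations of the
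partition function of the Ising model on a directed Erd\H{o}s-R\'enyi graph with
$N$ vertices and edge probability $p=p(N)$. We derive their limit theorems, in
all regimes of $p$, from one elementary variance bound. Once the contributions of
the numbers of edges and loops are factored out, the second moment is a
polynomial with nonnegative coefficients in the variance of the couplings. A
crude bound on this polynomial at a larger argument replaces the asymptotic
analysis of pairs of spin configurations.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the dilute Curie-Weiss model of Bovier and
Gayrard~\cite{BG}. Let $\vep_{i,j}$, $1\le i,j\le N$, be independent Bernoulli
variables with parameter $p=p(N)$. They indicate the edges of a directed random
graph in which loops are allowed. The Hamiltonian is
\[
H(\sigma)\coloneqq-\frac1{2Np}\sum_{i,j=1}^N\vep_{i,j}\sigma_i\sigma_j,
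\qquad \sigma\in\{-1,+1\}^N,
\]
and our object of study is the partition function at inverse temperature $\beta$,
\[
Z_N(\beta)\coloneqq\sum_{\sigma\in\{-1,+1\}^N}\eee^{-\beta H(\sigma)}.
\]
Expectation and variance with respect to the graph are denoted by $\E$ and $\V$.

For $p=1$ this is the Curie-Weiss model, whose critical point is $\beta=1$; see
\cite{Ellis}. If $Np\to\infty$, the magnetization obeys the same Law of Large
Numbers as for $p=1$, by \cite{BG}, and for $\beta<1$ also the same Central Limit
Theorem (CLT), by \cite{KLSa,KLSb}. The fluctuations of $Z_N(\beta)$ for
$\beta<1$ were determined by Kabluchko, L\"owe, and Schubert \cite{KLS}. Their
technique was later carried over to inhomogeneous graphs in \cite{MBCB}. Dense
graphs without loops are treated in \cite{BM} by a comparison with a
log-determinant, and graphs of bounded average degree in \cite{CO,PS} by methods
that include small subgraph conditioning.

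We give a new proof of the four theorems of \cite{KLS}. Throughout,
\[
0<\beta<1\qquad\text{and}\qquad Np\to\infty,
\]
and convergence of random variables is in distribution unless stated otherwise.
The first theorem covers the densest graphs.

\begin{theorem}\label{thm1}
If $p^2N\to\infty$ and $(1-p)Np\to\infty$, then
\[
\sqrt{\frac{pN}{1-p}}\left(\frac{Z_N(\beta)}{\E Z_N(\beta)}-1\right)
\to\cN\left(0,\frac{\beta^2}4\right).
\]
\end{theorem}

The scale of the fluctuations changes when $p$ is of order $N^{-1/2}$.

\begin{theorem}\label{thm2}
\textup{(i)} If $p\sqrt N\to c\in(0,\infty)$, then
\[
N^{1/4}\left(\frac{Z_N(\beta)}{\E Z_N(\beta)}-1\right)
\to\cN\left(0,\frac{\beta^2}{4c}+\frac{\beta^4}{64c^3}\right).
\]
\textup{(ii)} If $p^2N\to0$ and $p^3N^2\to\infty$, then
\[
Np^{3/2}\left(\frac{Z_N(\beta)}{\E Z_N(\beta)}-1\right)
\to\cN\left(0,\frac{\beta^4}{64}\right).
\]
\end{theorem}

From the order $N^{-2/3}$ downwards, it is the logarithm of $Z_N(\beta)$ that is
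asymptotically normal.

\begin{theorem}\label{thm3}
If $p^3N^2\to c\in(0,\infty)$, then
\[
\log Z_N(\beta)-N\log2-\frac{\beta^2(1-p)}{8p}+\frac12\log(1-\beta)
+\frac{\beta^4}{192c}\to\cN\left(0,\frac{\beta^4}{64c}\right).
\]
Equivalently, with $\xi$ standard normal,
\[
\sqrt{1-\beta}\;2^{-N}\eee^{-\frac{\beta^2(1-p)}{8p}+\frac{\beta^4}{192c}}\,
Z_N(\beta)\to\eee^{\frac{\beta^2\xi}{8\sqrt c}}.
\]
\end{theorem}

\begin{theorem}\label{thm4}
If $p^3N^2\to0$, then
\[
Np^{3/2}\left(\log Z_N(\beta)-N\log2
-N^2p\log\cosh\left(\frac\beta{2Np}\right)\right)
\to\cN\left(0,\frac{\beta^4}{64}\right).
\]
\end{theorem}

These statements differ in two details from the arXiv version of \cite{KLS}, to
which all our citations of that paper refer. First, Theorem~\ref{thm2}(i) is
printed there with $\beta^2/(4c^2)$ in place of $\beta^2/(4c)$. This comes from a
slip in Lemma~4.8 of \cite{KLS}: the loops contribute $\beta^2Np^2/4$ to the
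variance computed in that lemma, and this tends to $\beta^2c^2/4$, not to
$\beta^2c/4$. Second, the condition $Np\to\infty$ is used in the proof of
Theorem~\ref{thm4} in \cite{KLS}, but is not repeated in its statement. It cannot
be omitted; see Remark~\ref{rem:sparse}.

In \cite{KLS} there are three separate arguments: a Hermite-type approximation
for Theorem~\ref{thm1}, an exponentially corrected partition function for
Theorem~\ref{thm2}, and a concentration result from \cite{KLSb} for the last two
theorems. Each of them expands the covariance of two Boltzmann weights, separates
typical from atypical pairs of configurations, and controls the latter by a
three-dimensional local limit estimate. None of these steps is needed here. All
regimes follow from Proposition~\ref{prop:var}, whose proof uses little more than
convexity and $1+x\le\eee^x$. The deepest result we quote is Lindeberg's CLT.

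The ingredients have a history. Our starting point is the classical high
temperature factorization, as used for the SK model by Aizenman, Lebowitz, and
Ruelle \cite{ALR}. For the present model, a factor $\cosh(\beta/(2Np))$ per edge
was already divided out in \cite{KLSb}, and the numbers of loops and edges were
identified as the source of the fluctuations in \cite[Section~4]{KLS}. Normal and
log-normal limits caused by the number of edges go back at least to
Janson~\cite{Janson}. Lemma~\ref{lem:second} below is a generating function for
the Hoeffding decomposition \cite{Hoeffding}, and controlling the tail of such a
decomposition by inflating the variance of the disorder is a known device for
polynomial chaos; see e.g.\ \cite{CSZ}. The contribution of this note is to
observe that, for the present model, this device reduces all four theorems to one
Curie-Weiss bound.

Section~\ref{sec:prep} contains two elementary lemmas. In Section~\ref{sec:main}
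we bound the variance and deduce Theorems~\ref{thm1} and~\ref{thm2}.
Theorems~\ref{thm3} and~\ref{thm4} follow from the same bound in
Section~\ref{sec:log}.

\section{Technical Preparations}\label{sec:prep}

We write $\langle\,\cdot\,\rangle$ for the average over independent, uniformly
distributed $\sigma,\tau\in\{-1,+1\}^N$, and put
$|\sigma|\coloneqq\sum_i\sigma_i$ and $|\sigma\tau|\coloneqq\sum_i\sigma_i\tau_i$.
Note that $|\sigma\tau|$ has the same law as $|\sigma|$. The first lemma is the
usual Gaussian linearization of the Curie-Weiss model.

\begin{lemma}\label{lem:CW}
For $0\le x<\frac1{2N}$ we have
$\langle\eee^{x|\sigma|^2}\rangle\le(1-2Nx)^{-1/2}$. If $x=x_N\ge0$ satisfies
$2Nx\to\beta$, then $\langle\eee^{x|\sigma|^2}\rangle\to(1-\beta)^{-1/2}$.
\end{lemma}

\begin{proof}
For a standard normal $\xi$,
\[
\langle\eee^{x|\sigma|^2}\rangle
=\E_\xi\langle\eee^{\sqrt{2x}\,\xi|\sigma|}\rangle
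=\E_\xi\cosh^N(\sqrt{2x}\,\xi)
\le\E_\xi\,\eee^{Nx\xi^2}=(1-2Nx)^{-1/2}.
\]
If $2Nx\to\beta$, then $\cosh^N(\sqrt{2x}\,\xi)\to\eee^{\beta\xi^2/2}$ pointwise,
and for large $N$ it is dominated by the integrable function
$\eee^{(1+\beta)\xi^2/4}$.
\end{proof}

The second lemma transfers a CLT from an exponent to a product. The two factors
need not be independent. Here and below we often suppress the index $N$.

\begin{lemma}\label{lem:transfer}
Let $D$ be a finite sum of independent centered random variables, each bounded in
absolute value by a constant $\gamma$. Let $v^2\coloneqq\V D>0$ and assume that
$\gamma/v\to0$. Then $D/v\to\cN(0,1)$. If moreover $v\to0$, and $Y>0$ is a random
variable with $\V(Y/\E Y)=o(v^2)$, then
\begin{equation}\label{eq:transfer}
\frac1v\left(\frac{\eee^DY}{\E(\eee^DY)}-1\right)\to\cN(0,1).
\end{equation}
\end{lemma}

\begin{proof}
The first claim is Lindeberg's CLT. For the second we may assume that $\E Y=1$
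and $\gamma\le\frac12$. Applying $\eee^x\le1+x+x^2$, $|x|\le1$, to each summand
of $D$ gives $\E\eee^{kD}\le\eee^{k^2v^2}$ for $k=1,2$. Define $R$ by
$\eee^DY=1+D+vR$. As $\eee^D-1-D\ge0$, the Cauchy-Schwarz inequality yields
\[
v\,\E|R|\le\E(\eee^D-1-D)+\E\bigl(\eee^D|Y-1|\bigr)
\le\eee^{v^2}-1+\eee^{2v^2}\sqrt{\V Y}=o(v).
\]
So $R\to0$ in $L^1$. The left-hand side of \eqref{eq:transfer} equals
$(D/v+R-\E R)/(1+v\E R)$, and the claim follows.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:main}

\subsection{Method of proof}
Let $\cE$ be the set of the $n\coloneqq N(N-1)$ ordered pairs $e=(i,j)$ with
$i\ne j$, and write $\sigma_e\coloneqq\sigma_i\sigma_j$, so that
$\sum_{e\in\cE}\sigma_e=|\sigma|^2-N$. Put
\[
\gamma\coloneqq\frac\beta{2Np}\to0,\qquad t\coloneqq\tanh\gamma.
\]
Since $\eee^{\gamma x}=(1+tx)\cosh\gamma$ for $x=\pm1$, we have the exact
factorization
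\begin{equation}\label{eq:factor}
Z_N(\beta)=2^N\eee^{\Lambda}\,Y,
\end{equation}
where
\[
\Lambda\coloneqq\gamma\sum_{i=1}^N\vep_{i,i}
+\log\cosh(\gamma)\sum_{e\in\cE}\vep_e,
\qquad
Y\coloneqq\Bigl\langle\prod_{e\in\cE}(1+t\vep_e\sigma_e)\Bigr\rangle>0.
\]
The exponent $\Lambda$ is a sum of independent random variables. Put
$D\coloneqq\Lambda-\E\Lambda$. As $\log\cosh\gamma\sim\gamma^2/2$, its variance is
\begin{equation}\label{eq:v}
v^2\coloneqq p(1-p)\bigl(N\gamma^2+n(\log\cosh\gamma)^2\bigr)
\sim(1-p)\left(\frac{\beta^2}{4Np}+\frac{\beta^4}{64N^2p^3}\right).
\end{equation}
The summands of $D$ are bounded by $\gamma$, and $v^2\ge Np(1-p)\gamma^2$. In
each of the four theorems $Np(1-p)\to\infty$ (in the last three because
$p\to0$). Hence $\gamma/v\to0$, and by Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:CLT}
D/v\to\cN(0,1).
\end{equation}
It remains to show that $Y$ fluctuates less than $D$.

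\subsection{Expectations and covariances}
The couplings $t\vep_e$ have mean $a\coloneqq pt$ and variance
$s\coloneqq p(1-p)t^2$. From $t\le\gamma$ and $t\sim\gamma$ we get
\begin{equation}\label{eq:as}
a\le\frac\beta{2N},\qquad 2Na\to\beta,\qquad s\le\frac{1-p}{N^2p}.
\end{equation}
The first two moments of $Y$ are values of the polynomials
\[
f(x)\coloneqq\Bigl\langle\prod_{e\in\cE}(1+x\sigma_e)\Bigr\rangle,
\qquad
F(z)\coloneqq\Bigl\langle\prod_{e\in\cE}
\bigl((1+a\sigma_e)(1+a\tau_e)+z\sigma_e\tau_e\bigr)\Bigr\rangle.
\]
The average of any product of spins is $0$ or $1$, so $f$ has nonnegative
coefficients.

\begin{lemma}\label{lem:first}
We have $\E Y=f(a)\to\eee^{-\beta/2-\beta^2/8}(1-\beta)^{-1/2}$.
\end{lemma}

\begin{proof}
Independence gives $\E Y=f(a)$. Let $b\coloneqq\operatorname{artanh}a$. Then
$1+a\sigma_e=\sqrt{1-a^2}\,\eee^{b\sigma_e}$, whence
$f(a)=(1-a^2)^{n/2}\eee^{-Nb}\langle\eee^{b|\sigma|^2}\rangle$. Both $2Na$ and
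$2Nb$ tend to $\beta$, and Lemma~\ref{lem:CW} applies.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\V Y=F(s)-F(0)$. The coefficients of $F$ are nonnegative, and
$F'(0)=f'(a)^2/n$.
\end{lemma}

\begin{proof}
Since
$\E[(1+t\vep_e\sigma_e)(1+t\vep_e\tau_e)]
=(1+a\sigma_e)(1+a\tau_e)+s\sigma_e\tau_e$,
we have $\E Y^2=F(s)$, while $F(0)=f(a)^2=(\E Y)^2$. Multiplying out and using
the independence of $\sigma$ and $\tau$, we obtain
\[
F(z)=\sum_{S\subseteq\cE}c_S^2\,z^{\#S},
\qquad
c_S\coloneqq\Bigl\langle\prod_{e\in S}\sigma_e
\prod_{e\in\cE\setminus S}(1+a\sigma_e)\Bigr\rangle.
\]
The $n$ numbers $c_{\{e\}}$ add up to $f'(a)$ by the product rule, and they are
all equal by symmetry under permutations of the vertices. Thus
$F'(0)=n(f'(a)/n)^2$.
\end{proof}

\subsection{Estimate for the variance}
By \eqref{eq:as}, $s=o(1/N)$. We will see that $F$ is still bounded at a point of
order $1/N$. Its coefficients being nonnegative, the terms of degree at least two
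must then be small at $s$.

\begin{proposition}\label{prop:var}
There is a constant $C=C(\beta)$ such that, for all large $N$,
\[
\V Y\le C\,\frac{1-p}{(Np)^2}.
\]
\end{proposition}

\begin{proof}
Put $\theta\coloneqq\sqrt\beta$ and $h\coloneqq\frac{\theta(1-\theta)}{2N}$. Then
$a\le\frac{\theta^2}{2N}$ and $a+h\le\frac\theta{2N}$. On $[0,\infty)$ the
polynomial $f$ is nonnegative, nondecreasing, and convex. Together with
$1+x\le\eee^x$ and Lemma~\ref{lem:CW} this gives
\begin{equation}\label{eq:bound1}
0\le hf'(a)\le f(a+h)\le\bigl\langle\eee^{(a+h)|\sigma|^2}\bigr\rangle
\le(1-\theta)^{-1/2}.
\end{equation}

Next, let $z\coloneqq h-a^2$. The factors in the definition of $F(z)$ are
$1+a\sigma_e+a\tau_e+h\sigma_e\tau_e$, and they are positive because $2a+h<1$.
Using in turn $1+x\le\eee^x$, the convexity of the exponential function, and
Lemma~\ref{lem:CW}, we find
\begin{equation}\label{eq:bound2}
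\begin{aligned}
F(z)&\le\bigl\langle\eee^{a|\sigma|^2+a|\tau|^2+h|\sigma\tau|^2}\bigr\rangle\\
&\le\theta\,\bigl\langle\eee^{\frac\theta{2N}(|\sigma|^2+|\tau|^2)}\bigr\rangle
+(1-\theta)\bigl\langle\eee^{\frac\theta{2N}|\sigma\tau|^2}\bigr\rangle
\le\frac\theta{1-\theta}+\sqrt{1-\theta}\le\frac1{1-\theta}.
\end{aligned}
\end{equation}

For large $N$ we have $s\le h/2\le z$, and so $s^k\le(s/z)^2z^k$ for all $k\ge2$.
Lemma~\ref{lem:second}, \eqref{eq:bound1}, and \eqref{eq:bound2} therefore yield
\[
\V Y\le sF'(0)+\frac{s^2}{z^2}F(z)
\le\frac1{1-\theta}\left(\frac s{nh^2}+\frac{4s^2}{h^2}\right)
\le C\,s\,(1+N^2s).
\]
Finally, $s\le(1-p)/(N^2p)$ and $1+N^2s\le1/p$ by \eqref{eq:as}.
\end{proof}

\subsection{Completing the proof of Theorems \ref{thm1} and \ref{thm2}}
In both theorems $N^2p^3\to\infty$, so $v\to0$ by \eqref{eq:v}. Since
$v^2\ge\beta^2(1-p)/(4Np)$ and $\E Y=f(a)\ge f(0)=1$,
Proposition~\ref{prop:var} shows that $\V(Y/\E Y)=O(v^2/(Np))=o(v^2)$. By
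\eqref{eq:factor}, $Z_N(\beta)$ is a deterministic multiple of $\eee^DY$. Hence
Lemma~\ref{lem:transfer} gives
\[
\frac1v\left(\frac{Z_N(\beta)}{\E Z_N(\beta)}-1\right)\to\cN(0,1).
\]
The normalizations are read off from \eqref{eq:v}:
\begin{align*}
\frac{pN}{1-p}\,v^2&\to\frac{\beta^2}4
&&\text{if }p^2N\to\infty,\\
\sqrt N\,v^2&\to\frac{\beta^2}{4c}+\frac{\beta^4}{64c^3}
&&\text{if }p\sqrt N\to c\in(0,\infty),\\
N^2p^3\,v^2&\to\frac{\beta^4}{64}
&&\text{if }p^2N\to0.
\end{align*}
This proves both theorems. \hfill$\Box$

\section{Proof of Theorem \ref{thm3} and Theorem \ref{thm4}}\label{sec:log}

By Lemma~\ref{lem:first}, Proposition~\ref{prop:var}, and Chebyshev's inequality,
$\log Y$ converges in probability to
$-\frac\beta2-\frac{\beta^2}8-\frac12\log(1-\beta)$. Moreover,
$\E\Lambda=\frac\beta2+N^2p\log\cosh\gamma+o(1)$, because
$Np\log\cosh\gamma\le Np\gamma^2\to0$. Taking logarithms in \eqref{eq:factor}, we
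obtain
\begin{equation}\label{eq:log}
\log Z_N(\beta)-N\log2-N^2p\log\cosh\gamma
=D-\frac{\beta^2}8-\frac12\log(1-\beta)+o_{\P}(1),
\end{equation}
where $o_{\P}(1)$ tends to $0$ in probability.

\begin{proof}[Proof of Theorem \ref{thm3}]
If $p^3N^2\to c\in(0,\infty)$, then $v^2\to\beta^4/(64c)$ by \eqref{eq:v}, and
\[
N^2p\log\cosh\gamma
=N^2p\left(\frac{\gamma^2}2-\frac{\gamma^4}{12}(1+o(1))\right)
=\frac{\beta^2}{8p}-\frac{\beta^4}{192c}+o(1).
\]
Insert this into \eqref{eq:log} and use \eqref{eq:CLT}. The second form of the
theorem follows by exponentiating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
If $p^3N^2\to0$, then also $p^2N=p^3N^2/(Np)\to0$, so
$N^2p^3v^2\to\beta^4/64$ by \eqref{eq:v}. Multiply \eqref{eq:log} by
$Np^{3/2}\to0$ and use \eqref{eq:CLT}.
\end{proof}

\begin{rem}\label{rem:sparse}
Let us drop the assumption $Np\to\infty$ for a moment. For every $p$ we have
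$Y\ge1$, as one sees by multiplying out, and $\E Y=f(a)\le(1-\beta)^{-1/2}$ by
Lemma~\ref{lem:CW}. So the random variable
\[
\log Z_N(\beta)-N\log2-\log\cosh(\gamma)\sum_{i,j=1}^N\vep_{i,j}
=\log Y+(\gamma-\log\cosh\gamma)\sum_{i=1}^N\vep_{i,i}
\]
is nonnegative and has bounded expectation. Suppose only that $p^3N^2\to0$ and
$N^2p\to\infty$. Then
$w\coloneqq N\sqrt p\,\log\cosh\gamma\ge\frac13N\sqrt p\,\min(\gamma,\gamma^2)
\to\infty$, and the CLT for the binomial variable $\sum_{i,j}\vep_{i,j}$ gives
\[
\frac1w\bigl(\log Z_N(\beta)-N\log2-N^2p\log\cosh\gamma\bigr)\to\cN(0,1).
\]
In particular, if $Np\to d\in(0,\infty)$, the limiting variance in
Theorem~\ref{thm4} becomes $d^4(\log\cosh\frac\beta{2d})^2$, which is strictly
smaller than $\beta^4/64$.
\end{rem}

\end{document}
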